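\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\En}{\mathsf E}

\begin{document}

\title{Endline Fourier restriction estimates for hypersurfaces of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stein's restriction conjecture includes the scale-invariant line $q=\frac{n+2}{n}p'$. For general surfaces with principal curvatures of different signs, the strongest known estimates stop short of this line. We prove, in every dimension and signature, that the estimates off the line imply those on it, with no loss in the range of $q$. This holds for all real-analytic hypersurfaces and all smooth hypersurfaces of finite line type. In particular, every such negatively curved surface in $\R^3$ satisfies the endline estimate for $q>22/7$.
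\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $n\ge2$, and let $\phi$ be a smooth real function near a closed ball $W\subset\R^n$ with $\det\phi''\neq0$. The extension operator for the graph of $\phi$ is
\[
\E_\phi f(x,t)=\int e^{i(x\cdot\xi+t\phi(\xi))}f(\xi)\,d\xi,\qquad \operatorname{supp}f\subset W.
\]
Put $\gamma=\frac{n+2}{n}$. Stein conjectured that
\begin{equation}\label{rest}
\|\E_\phi f\|_{L^q(\R^{n+1})}\le C\|f\|_p
\end{equation}
whenever $q>\frac{2(n+1)}n$ and $q\ge\gamma p'$. The line $q=\gamma p'$ is called the \emph{endline}. On it \eqref{rest} is invariant under parabolic rescaling, and it implies every other case with the same $q$. The Stein--Tomas theorem gives the part $q\ge2\gamma$ of the endline.

Beyond that range the \emph{signature} of $\phi$ matters. By this we mean the absolute difference between the numbers of positive and negative eigenvalues of $\phi''$. If $\phi''$ is definite, the bilinear argument of Tao, Vargas and Vega \cite{TVV} reaches the endline. For the hyperbolic paraboloid in $\R^3$, estimates off the line are due to S.~Lee \cite{SL}, Vargas \cite{V}, Cho and J.~Lee \cite{CL}, and Demeter and Wu \cite{DW}. Stovall \cite{Sto} reached the line for this surface by using its exact symmetries.

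General negatively curved surfaces in $\R^3$ were treated by Buschenhenke, M\"uller and Vargas \cite{BMV} and by Guo and Oh \cite{GO}. The best result is that of Guo, Liu and Xi \cite{GLX}: every smooth such surface satisfies \eqref{rest} for $q>22/7$ and $q>2p'$. These proofs pass through local estimates that lose a small power of the radius, and so they miss the endline. Very recently Craig and Stovall \cite{CS} obtained endline estimates for hyperbolic surfaces in $\R^3$, but in a smaller range of exponents.

It is natural to ask whether the endline is really harder than the region next to it. We show that it is not, for the following class of phases.

\begin{defn}
We say that $\phi$ has \emph{finite line type} if there is $k_0$ such that, for every $\xi\in W$ and every unit vector $\omega$, we have $\partial_\omega^k\phi(\xi)\ne0$ for some $2\le k\le k_0$. We call $\phi$ \emph{tame} if it is real-analytic or has finite line type.
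\end{defn}

By jet transversality, a generic smooth $\phi$ has finite line type. Let $\mathbf H(\sigma,q_0)$ denote the statement that \eqref{rest} holds for every smooth nondegenerate phase of signature $\sigma$ whenever $q>q_0$ and $q>\gamma p'$. No uniformity of the constants is assumed.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $q_0\ge\frac{2(n+1)}n$, and suppose that $\mathbf H(\sigma,q_0)$ holds. Then every tame $\phi$ of signature $\sigma$ satisfies
\[
\|\E_\phi f\|_q\le C\|f\|_{L^{p,q}}\le C'\|f\|_p\qquad\text{for } q=\gamma p',\quad q_0<q<\infty .
\]
\end{thm}

The theorem of \cite{GLX} is $\mathbf H(0,22/7)$ for $n=2$, so we obtain an unconditional result.

\begin{cor}\label{cor:3d}
Let $n=2$, and let $\phi$ be tame with $\det\phi''<0$. Then \eqref{rest} holds for $q>22/7$ and $q\ge2p'$.
\end{cor}

Interpolating the diagonal estimates with the trivial $L^1\to L^\infty$ bound gives the next consequence.

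\begin{cor}
Suppose that \eqref{rest} holds for all $p=q>\frac{2(n+1)}n$ and all smooth nondegenerate phases of signature $\sigma$. Then Stein's conjecture holds in full, endline included, for all tame phases of signature $\sigma$.
\end{cor}

Two limitations should be stated. For $n\ge3$ we prove the implication only, and no new case of $\mathbf H$. We also do not treat smooth phases that are not tame. Remark \ref{rem:rough} shows that they lead to a restriction problem for surfaces with no regularity in one variable.

Our scheme is similar in spirit to the concentration dichotomy that Tao \cite{T} introduced for the endpoint bilinear cone estimate and that J.~Lee \cite{L} adapted to the paraboloid. An endpoint loss can only come from waves whose energy is concentrated, and concentrated waves that travel differently must separate. In \cite{L} concentration is measured on discs, and separation comes from the transversality of two conic regions. For indefinite phases the extremal examples have many shapes, so we measure concentration on frequency boxes of arbitrary eccentricity and compare the dual slabs. We use no theorem from \cite{T,L}.

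Suppose that $|f|\le\chi_\Omega$ and that $|\E_\phi f|>|\Omega|/K$ on a large set. We show that the relevant part of $\Omega$ lies in $K^C$ boxes. Boxes with different slabs do not interact. Boxes with similar slabs fit into one larger box, and after rescaling it the hypothesis $\mathbf H$ costs only $K^\varepsilon$ instead of $|\Omega|^{-\varepsilon}$. This loss is harmless.

The closest earlier argument is that of Stovall \cite{Sto}, who also decomposes $\Omega$ into rectangles with polynomial bounds. We use neither bilinear estimates nor symmetries of the surface. The boxes are found from additive energy, by a Jacobian argument in the spirit of Oberlin \cite{O} and Christ \cite{C}, and they are enlarged by solving a linear program.

\medskip
\noindent\underline{\textsc{Notation}}. The letter $C$ denotes a constant that may change from line to line. It may depend on $\phi$, but never on the sets, functions and boxes under consideration, or on the parameters $K,M,\Lambda,m$. We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. The cube $[-1,1]^l$ is denoted by $\square$ in every dimension $l$. We put $\Delta_ah=h(\cdot+a)-h$ and $\E=\E_\phi$.

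\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
\noindent We deduce the theorem from four propositions, which are proved in Sections \ref{sec:conc}--\ref{sec:off}.

Given $\xi_*\in W$, choose $r_1>0$ small and then $r_0\ll r_1$. By compactness it suffices to consider $f$ supported in $B=B(\xi_*,r_0)$. We may assume that $|B|\le1$ and that $\nabla\phi$ is bi-Lipschitz on $B_1=B(\xi_*,10nr_1)$.

A \emph{box} is a set $P=\xi_P+A_P\square$, where $\xi_P\in B$ and $A_P=O\operatorname{diag}(\delta_1,\dots,\delta_n)$ with $O$ orthogonal and $0<\delta_i\le r_1$. Put
\[
R_P=|\det A_P|^{-2/n},\qquad v_P=\nabla\phi(\xi_P),\qquad
\phi_P(\eta)=R_P\big(\phi(\xi_P+A_P\eta)-\phi(\xi_P)-v_P\cdot A_P\eta\big).
\]
The Hessian of $\phi_P$ has the same determinant and signature as that of $\phi$. If $f$ is supported in $P$ and $g(\eta)=f(\xi_P+A_P\eta)$, then
\begin{equation}\label{rescale}
|\E f(x,t)|=|\det A_P|\,\big|\E_{\phi_P}g\big(A_P^T(x+tv_P),\,t/R_P\big)\big|.
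\end{equation}
Accordingly we define the \emph{slab} of $P$ by
\[
T_P=\{(x,t):A_P^T(x+tv_P)\in\square,\ |t|\le R_P\}.
\]
It is a symmetric convex set with $|T_P|\sim|P|^{-\gamma}$.

\begin{defn}
Let $D$ be the integer that Lemma \ref{lem:remez} provides for the functions $\phi-\ell$ with $\ell$ affine. A box $P$ is \emph{$M$-flat} if $|\partial^\alpha\phi_P(0)|\le M$ for $|\alpha|\le D$. Fix $M_0\ge1$ such that every box with all $\delta_i=r_1$ is $M_0$-flat. A box is \emph{flat} if it is $M_0$-flat. Two boxes $P,P'$ are \emph{$\Lambda$-comparable} if $T_P\subset\Lambda T_{P'}$ and $T_{P'}\subset\Lambda T_P$.
\end{defn}

By Lemma \ref{lem:remez}, every flat box satisfies
\begin{equation}\label{uniform}
\|\phi_P\|_{C^k(2\square)}\le C_k\ \text{ for all }k,\qquad |\det\phi_P''|\sim1\ \text{ on }2\square,
\end{equation}
with constants independent of $r_0$.

The first proposition says that large level sets come from concentration.

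\begin{prop}\label{prop:conc}
Let $K\ge2$, $\Omega\subset B$, $|\Omega|\le m\le1$ and $|f|\le\chi_\Omega$. If
\[
|\{|\E f|>m/K\}|\ge m^{-\gamma},
\]
then there is a flat box $P$ with $|\Omega\cap P|\ge K^{-C}m$ and $|P|\le K^Cm$.
\end{prop}

The next two say that concentrated waves either separate or can be merged.

\begin{prop}\label{prop:sep}
Let $M,\Lambda\ge2$. Let $P,P'$ be flat boxes with volumes in $[m/M,Mm]$ that are not $\Lambda$-comparable. If $|f|\le\chi_P$ and $|f'|\le\chi_{P'}$, then
\[
|\{|\E f|>m/M\}\cap\{|\E f'|>m/M\}|\le M^C\Lambda^{-1}m^{-\gamma}.
\]
\end{prop}

\begin{prop}\label{prop:merge}
Let $P$ be flat and $\Lambda\ge2$. There is a flat box $Q$ with $|Q|\le\Lambda^C|P|$ that contains $P'\cap B$ for every flat box $P'$ that is $\Lambda$-comparable with $P$.
\end{prop}

The hypothesis $\mathbf H$ enters only through the last proposition.

\begin{prop}\label{prop:off}
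Assume $\mathbf H(\sigma,q_0)$, and let $q>q_0$ and $0<\varepsilon<1$. If $Q$ is flat, $\Omega\subset Q$ and $|f|\le\chi_\Omega$, then
\[
\|\E f\|_q^q\le C_{q,\varepsilon}\,(|Q|/|\Omega|)^\varepsilon\,|\Omega|^{q-\gamma}.
\]
\end{prop}

We now prove Theorem \ref{thm:main}. Let $\Omega\subset B$, $m=|\Omega|>0$ and $|f|\le\chi_\Omega$. We claim that for all $q>q_0$ and $K\ge2$,
\begin{equation}\label{goal}
|\{|\E f|>m/K\}|\le C_qK^qm^{-\gamma}.
\end{equation}
On the endline $q/p=q-\gamma$. Since $|\E f|\le m$, the estimate \eqref{goal} says that $\E$ is of restricted weak type $(p,q)$ there. The Marcinkiewicz theorem \cite[Ch.~V]{SW} then gives $\E:L^{p,q}\to L^q$. Finally $q-\gamma\ge1$, so $p\le q$ and $L^p\subset L^{p,q}$. It therefore suffices to prove \eqref{goal}.

\smallskip
\emph{Extracting boxes.} Apply Proposition \ref{prop:conc} with $2K$ in place of $K$, remove the resulting box from $\Omega$, and repeat as long as the hypothesis holds. The value of $m$ is kept fixed. For some $M=K^C$ we obtain flat boxes $P_j$ and disjoint sets $\Omega_j\subset\Omega\cap P_j$ with
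\[
|\Omega_j|\ge m/M,\qquad m/M\le|P_j|\le Mm .
\]
There are at most $M$ indices $j$. Put $f_j=f\chi_{\Omega_j}$. The remainder $f_0=f-\sum_jf_j$ satisfies $|\{|\E f_0|>m/2K\}|\le m^{-\gamma}$.

\smallskip
\emph{Separation.} Call $i$ and $j$ adjacent if $P_i$ and $P_j$ are $\Lambda$-comparable. By Proposition \ref{prop:sep} we can choose $\Lambda=K^C$ so that, for nonadjacent $i$ and $j$, the set where $|\E f_i|$ and $|\E f_j|$ both exceed $m/(4KM)$ has measure at most $M^{-2}m^{-\gamma}$.

Discard these sets and the set $\{|\E f_0|>m/2K\}$. Their total measure is at most $2m^{-\gamma}$. Let $z$ be a remaining point with $|\E f(z)|>m/K$. The indices $j$ with $|\E f_j(z)|>m/(4KM)$ form a nonempty clique, that is, they are pairwise adjacent. For any set $\mathcal C$ of indices containing this clique,
\begin{equation}\label{clique}
|\E f_{\mathcal C}(z)|>\frac m{4K},\qquad\text{where } f_{\mathcal C}=\sum_{j\in\mathcal C}f_j .
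\end{equation}

\smallskip
\emph{Clustering.} Adjacency is not transitive, so we cover the cliques by the ball-growing procedure from graph theory \cite{A}. Fix an integer $k\ge1$. For a set $X$ of indices put $\mu(X)=\sum_{j\in X}|\Omega_j|$.

Start with $X$ equal to the set of all indices. Pick $j\in X$, and let $X_i$ consist of the elements of $X$ at graph distance at most $i$ from $j$. Since $\mu(X_k)\le M\mu(X_0)$, there is $i<k$ with $\mu(X_{i+1})\le M^{1/k}\mu(X_i)$. Record the \emph{cluster} $\mathcal C=X_{i+1}$, delete $X_i$ from $X$, and repeat until $X$ is empty.

Each clique lies in the cluster recorded when one of its elements is first deleted. The deleted sets are disjoint, so
\begin{equation}\label{overlap}
\sum_{\mathcal C}\mu(\mathcal C)\le M^{1/k}m .
\end{equation}
All boxes of a cluster are $\Lambda^k$-comparable with one of them. By Proposition \ref{prop:merge}, $f_{\mathcal C}$ is supported in a flat box of volume at most $K^{Ck}m$, with $C$ independent of $k$.

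Since $q-\gamma\ge1$ and $m/M\le\mu(\mathcal C)\le m$, Proposition \ref{prop:off} and \eqref{overlap} give
\[
\sum_{\mathcal C}\Big|\Big\{|\E f_{\mathcal C}|>\frac m{4K}\Big\}\Big|
\le C_{q,\varepsilon}\Big(\frac Km\Big)^qK^{Ck\varepsilon}\sum_{\mathcal C}\mu(\mathcal C)^{q-\gamma}
\le C_{q,\varepsilon}K^{q+Ck\varepsilon+C/k}m^{-\gamma}.
\]
Choose $k$ large and then $\varepsilon$ small. By \eqref{clique}, we obtain \eqref{goal} with an arbitrarily small loss in the exponent of $K$. Since $q>q_0$ was arbitrary, \eqref{goal} follows. \qed

\section{Preliminaries on tame functions}

\subsection{A Remez inequality on boxes}
Tame functions behave like polynomials of bounded degree on every small box, however eccentric. The algebraic step in the proof is taken from Denef and van den Dries \cite{DD}.

\begin{lem}\label{lem:remez}
Let $G_\theta(u)$, $u\in\R^l$, be one of the following families of real functions.
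\begin{itemize}
\item[(i)] $G_\theta(u)$ is real-analytic in $(\theta,u)$ near a compact set $\Theta\times U$.
\item[(ii)] $G_\theta=\phi-\ell_\theta$ and $U=W$, where $\phi$ has finite line type and $\ell_\theta$ ranges over a bounded set of affine functions.
\end{itemize}
There are $D\ge2$ and $r>0$ with the following property. Let $u_0\in U$ and $A=O\operatorname{diag}(\delta_i)$, with $O$ orthogonal and $0<\delta_i\le r$. Put $g(\eta)=G_\theta(u_0+A\eta)$ and $\|g\|=\max_{|\alpha|\le D}|\partial^\alpha g(0)|$. Then
\begin{align}
\|g\|_{C^k(2\square)}&\le C_k\|g\|&&\text{for all }k,\label{bern}\\
\|g\|&\le C|Z|^{-D}\sup_Z|g|&&\text{for all }Z\subset\square\text{ with }|Z|>0.\label{remez}
\end{align}
\end{lem}

\begin{proof}
Enlarge $U$ slightly. Put $X=(\theta,u_0,O)$, and let $c_\alpha(X)$ be the Taylor coefficients of $G_\theta(u_0+Oy)$ at $y=0$. We claim that for some $D$, and for $y$ in a fixed neighborhood of $0$,
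\begin{equation}\label{noeth}
G_\theta(u_0+Oy)=\sum_{|\alpha|\le D}c_\alpha(X)\,y^\alpha h_\alpha(X,y),
\end{equation}
where each $y$-derivative of $h_\alpha$ is bounded uniformly in $X$.

In case (i), consider the Noetherian local ring of analytic germs in $(X,y)$ at a point $(X_0,0)$, with maximal ideal $\mathfrak m$. The germs $c_\alpha(X)y^\alpha$ generate an ideal $\mathfrak I$, and finitely many of them already do so. The left side of \eqref{noeth} lies in $\mathfrak I+\mathfrak m^N$ for every $N$, hence in $\mathfrak I$ by Krull's intersection theorem. This gives \eqref{noeth} near $(X_0,0)$, and the claim follows by compactness.

In case (ii), for each $i$ there is $2\le k\le k_0$ with $|c_{ke_i}(X)|\gtrsim1$. Take $D=nk_0$. Every monomial of degree $D+1$ is divisible by some $y_i^{k_0}$, so \eqref{noeth} follows from Taylor's formula.

Substituting $y_i=\delta_i\eta_i$ in \eqref{noeth} proves \eqref{bern}. Now apply \eqref{bern} with the center moved to $u_0+A\eta_0$. This gives
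\[
\max_{|\alpha|\le D}|\partial^\alpha g(\eta_0)|\gtrsim\|g\|\qquad\text{for every }\eta_0\in\square .
\]
Hence $\square$ is covered by $O(1)$ balls on each of which $|\partial_\omega^kg|\gtrsim\|g\|$ for some unit vector $\omega$ and some $0\le k\le D$. If $k\ge1$ and $|h^{(k)}|\ge1$ on an interval, then $|h|\le\varepsilon$ only on a subset of measure $O(\varepsilon^{1/k})$. Applying this on lines parallel to $\omega$, we get for $\|g\|\neq0$ and small $\varepsilon$ that
\[
|\{\eta\in\square:|g(\eta)|\le\varepsilon\|g\|\}|\lesssim\varepsilon^{1/D}.
\]
This proves \eqref{remez}.
\end{proof}

We take $r_1$ smaller than the radius $r$ for the family $\phi-\ell$.

\subsection{Enlarging a box}
A dilate of a flat box need not be flat. The next lemma restores flatness at a polynomial cost.

\begin{lem}\label{lem:enlarge}
Let $P$ be $M$-flat, where $M\ge2$, and let $\Lambda\ge1$. There is a flat box $Q$ with the same center and axes as $P$, with half-lengths $\delta_i'\ge\min(\Lambda\delta_i,r_1)$, and with $|Q|\le(M\Lambda)^C|P|$.
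\end{lem}

\begin{proof}
We use Hoffman's theorem \cite{H}. For each real matrix $\mathsf A$ there is a constant $C$, independent of $b$, with the following property. If the system $\mathsf As\le b$ has a solution, and $s^0$ violates each inequality by at most $\nu$, then there is a solution $s$ with $|s-s^0|\le C\nu$.

Let $Q$ have the center and axes of $P$ and half-lengths $r_1e^{s_i}$. Then
\[
\partial^\alpha\phi_Q(0)=b_\alpha\exp\Big(\alpha\cdot s-\frac2n\sum_is_i\Big),
\]
where $b_\alpha$ is the value at $s=0$, so that $|b_\alpha|\le M_0$. Apart from the volume bound, our requirements are the linear inequalities
\[
\min\Big(\log\frac{\Lambda\delta_i}{r_1},\,0\Big)\le s_i\le0,\qquad
\alpha\cdot s-\frac2n\sum_is_i\le\log\frac{M_0}{|b_\alpha|}\quad(|\alpha|\le D,\ b_\alpha\neq0).
\]
Only finitely many matrices occur here, and $s=0$ is a solution. The point $s_i^0=\log(\delta_i/r_1)$ violates each inequality by at most $\log(M\Lambda)$. So there is a solution within $C\log(M\Lambda)$ of $s^0$, and it satisfies the volume bound.
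\end{proof}

\section{Proof of Proposition \ref{prop:conc}}\label{sec:conc}
\noindent In this section $a\lessapprox b$ means $a\le K^Cb$. Put $R=m^{-2/n}\ge1$. For $S\subset\Omega$ define
\[
N_S=\{(\xi,\tau):\xi\in S,\ |\tau-\phi(\xi)|\le1/R\},\qquad
\En(S)=\|\chi_{N_S}*\chi_{N_S}\|_2^2 .
\]
We call $S$ \emph{rich} if $\En(S)\gtrapprox(m/R)^3$. The implied exponent will increase a bounded number of times. Since $\En(S)\le|N_S|^3$, a rich set has $|S|\gtrapprox m$.

The quantity $\En(S)^{1/4}$ is a multiple of $\|\widehat{\chi_{N_S}}\|_4$, so it is subadditive on disjoint unions. This gives a selection principle.
\begin{itemize}
\item[$(*)$] Let $S$ be rich. Suppose that every $S'\subset S$ with $\En(S')\ge\En(S)/16$ meets some member of a family $\mathcal F$ in measure $\gtrapprox m$. Then some rich subset of $S$ is contained in a member of $\mathcal F$.
\end{itemize}
Indeed, remove such intersections one after another until the rest has energy below $\En(S)/16$. This takes at most $K^C$ steps, so one of the removed pieces is rich.

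\subsection{The set $\Omega$ is rich}
Choose $U\subset\{|\E f|>m/K\}$ with $|U|=m^{-\gamma}$, and put $F=\chi_U\E f/|\E f|$. Let $a$ be a smooth cutoff supported in $B_1$ and equal to $1$ on $B$. By the Cauchy--Schwarz inequality,
\[
K^{-2}m|U|^2\le\|a\,\E^*F\|_2^2 .
\]
Divide the time axis into intervals $I$ of length $T$, and split $U=\bigcup U_I$ accordingly. Expand the square. For equal or neighboring intervals use the Stein--Tomas theorem, and for all other pairs use the decay $|\E(a^2)(x,t)|\lesssim|t|^{-n/2}$; see \cite[Ch.~VIII--IX]{St}. This gives
\[
K^{-2}m|U|^2\lesssim\sum_I|U_I|^{2-1/\gamma}+T^{-n/2}|U|^2 .
\]
For a suitable $T=K^CR$ the last term can be absorbed. As $m=|U|^{-1/\gamma}$ and $\gamma>1$, some $U_I$ has measure $\gtrapprox|U|$. Subdividing $I$, we find $t_0$ with
\[
|U\cap\{|t-t_0|\le R\}|\gtrapprox m^{-\gamma}.
\]

Put $G(\xi,\tau)=f(\xi)e^{it_0\phi(\xi)}\chi_{N_\Omega}(\xi,\tau)$. Up to a constant, its inverse Fourier transform is $\E f(x,t_0+t)\,t^{-1}\sin(t/R)$. Also $|G*G|\le\chi_{N_\Omega}*\chi_{N_\Omega}$. By Plancherel's theorem,
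\[
\En(\Omega)\gtrsim R^{-4}\int_{|t-t_0|\le R}|\E f|^4\gtrapprox R^{-4}m^{4-\gamma}=(m/R)^3 .
\]

\subsection{Reduction to an analytic phase}
If $\phi$ is analytic, put $\psi=\phi$ and $S=\Omega$, and skip this subsection. Otherwise $\phi$ has finite line type.

Let $S$ be rich and write $N=N_S$. An \emph{$l$-cube} is a tuple $(z,a_1,\dots,a_l)$ such that $z+\sum\epsilon_ja_j\in N$ for all $\epsilon\in\{0,1\}^l$. Let $C_l(N)$ be the measure of the set of $l$-cubes. We claim that, for each fixed $l\ge2$,
\begin{equation}\label{cubes}
C_l(N)\gtrapprox|N|^{l+1}.
\end{equation}
This holds for $l=2$ because $C_2(N)=\En(S)$. Suppose that $C_l(N)=\kappa|N|^{l+1}$, where $\kappa\le1$. Put $\rho(a)=|N\cap(N-a)|$, so that $\int\rho=|N|^2$. The set $Y=\{\rho\ge\kappa|N|/(2l)\}$ has measure at most $2l|N|/\kappa$. The cubes with some $a_j\notin Y$ have measure at most
\[
l\int_{Y^c}\rho^l\le\tfrac12\kappa|N|^{l+1}.
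\]
For $\mathbf a=(a_1,\dots,a_l)$ let $\rho(\mathbf a)$ be the measure of the set of $z$ for which $(z,\mathbf a)$ is a cube. By the Cauchy--Schwarz inequality,
\[
C_{l+1}(N)=\int\rho(\mathbf a)^2d\mathbf a\ge|Y|^{-l}\big(\tfrac12\kappa|N|^{l+1}\big)^2\gtrsim\kappa^{l+2}|N|^{l+2}.
\]
This proves \eqref{cubes} by induction.

Since $B$ is small, the unit sphere can be covered by finitely many sets $\Gamma$ with the following property. For some $2\le k\le k_0$ depending on $\Gamma$,
\[
|\phi^{(k)}(\xi)[\omega_1,\dots,\omega_k]|\gtrsim1\qquad\text{for all }\xi\in B\text{ and }\omega_1,\dots,\omega_k\in\Gamma .
\]
Let $l$ be $k_0$ times the number of these sets, and let $a_j'$ be the projection of $a_j$ to $\R^n$. In almost every $l$-cube, $k_0$ of the vectors $a_j'$ have their directions in one set $\Gamma$. Take $k=k(\Gamma)$ of them, say $a_1',\dots,a_k'$. The iterated difference of $\tau-\phi(\xi)$ along $a_1,\dots,a_k$ is $O(1/R)$, and the linear term $\tau$ does not contribute. Therefore
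\[
\prod_{j\le k}|a_j'|\lesssim|\Delta_{a_1'}\cdots\Delta_{a_k'}\phi|\lesssim1/R .
\]
So almost every $l$-cube has an edge with $|a_j'|\lesssim R^{-1/k_0}$. By \eqref{cubes}, some ball of radius $O(R^{-1/k_0})$ centered in $S$ meets $S$ in measure $\gtrapprox m$.

By $(*)$ there is a rich set $S\subset\Omega$ contained in such a ball. Let $\psi$ be the Taylor polynomial of $\phi$ of degree $k_0$ at the center of this ball. Then
\begin{equation}\label{approx}
|\phi-\psi|\lesssim1/R\quad\text{on }S .
\end{equation}
The possible polynomials $\psi$ lie in a compact family, and they are $C^2$-close to $\phi$ on $B_1$.

\subsection{Concentration of the velocities}
In both cases $\psi$ now belongs to a compact analytic family, $\nabla\psi$ is bi-Lipschitz on $B_1$, and \eqref{approx} holds. For every rich $S'\subset S$, the definition of $\En$ gives
\begin{equation}\label{quad}
\Big|\Big\{(\xi_1,\xi_2,\xi_3)\in(S')^3:\ \xi_4\in S',\ |\psi(\xi_1)+\psi(\xi_2)-\psi(\xi_3)-\psi(\xi_4)|\le\frac CR\Big\}\Big|\gtrapprox m^3,
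\end{equation}
where $\xi_4=\xi_1+\xi_2-\xi_3$.

Write $(\xi_1,\xi_2,\xi_3,\xi_4)=(\xi+a,\xi',\xi,\xi'+a)$. For fixed $\xi'\in S'$ and for $\xi\in S'$, put
\[
Z(\xi)=\{a:\ \xi+a,\ \xi'+a\in S',\ |\Delta_a\psi(\xi)-\Delta_a\psi(\xi')|\le C/R\}.
\]
By \eqref{quad} we can fix $\xi'$ so that $|Z(\xi)|\gtrapprox m$ for all $\xi$ in a set $S''\subset S'$ with $|S''|\gtrapprox m$.

For $\mathbf a=(a_1,\dots,a_n)$, the map $\xi\mapsto(\Delta_{a_i}\psi(\xi))_{i\le n}$ has Jacobian
\[
J(\xi,\mathbf a)=\big|\det\big(\nabla\psi(\xi+a_i)-\nabla\psi(\xi)\big)_{i\le n}\big|.
\]
By Gabrielov's theorem \cite{G}, the fibers of a compact analytic family have a uniformly bounded number of connected components. Hence each value of this map has $O(1)$ preimages in $B$ with $J\ne0$. The area formula gives
\[
\int_{\{\xi\in S':\,\mathbf a\in Z(\xi)^n\}}J(\xi,\mathbf a)\,d\xi\lesssim R^{-n}=m^2 .
\]
Integrate this over $\mathbf a\in(S'-\xi')^n$, a set of measure at most $m^n$. It follows that, for some $\xi\in S''$, the average of $J(\xi,\mathbf a)$ over $Z(\xi)^n$ is $\lessapprox m$.

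Choose $a_0,\dots,a_n$ independently and uniformly in $Z(\xi)$, and put $w_i=\nabla\psi(\xi+a_i)-\nabla\psi(\xi)$. Almost surely any $n$ of these vectors are linearly independent. By symmetry, with probability at least $\frac1{n+1}$ the determinant of $w_1,\dots,w_n$ is the largest in absolute value among all choices of $n$ of them. In that event Cramer's rule gives
\[
w_0\in V_0:=\Big\{\sum_{i=1}^ns_iw_i:\ |s_i|\le1\Big\}.
\]
By Markov's inequality, $|V_0|\lessapprox m$ outside an event of probability $\frac1{2(n+1)}$. So we can fix $a_1,\dots,a_n$ such that $|V_0|\lessapprox m$ and $w_0\in V_0$ with probability at least $\frac1{2(n+1)}$.

By John's theorem, $\nabla\psi(\xi)+V_0$ lies in a concentric rectangle $V$ of comparable volume and of diameter $O(r_0)$. Thus $(\nabla\psi)^{-1}(V)$ meets $S'$ in measure $\gtrapprox m$. By $(*)$ we may replace $S$ by a rich subset and assume that
\begin{equation}\label{vel}
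\nabla\psi(S)\subset V,\qquad m\lessapprox|V|\lessapprox m .
\end{equation}
Here $V$ is a rectangle of diameter $O(r_0)$ with center $v_0=\nabla\psi(\xi_0)$ for some $\xi_0\in B$.

\subsection{From velocities to frequencies}
Let $\Xi=(\nabla\psi)^{-1}$, and write $\xi_j=\Xi(v_j)$ for $j=1,2,3$. Define
\[
\beta(v_1,v_2,v_3)=\psi(\xi_1)+\psi(\xi_2)-\psi(\xi_3)-\psi(\xi_1+\xi_2-\xi_3).
\]
These functions form a family of type (i) in Lemma \ref{lem:remez}, and we take $r_0$ so small that the lemma applies on $V^3$. By \eqref{quad} and \eqref{vel}, $|\beta|\lesssim1/R$ on a subset of $V^3$ of relative measure $\gtrapprox1$. So \eqref{remez} and \eqref{bern} give, everywhere on $V^3$ and for all $w,w'\in V-v_0$,
\[
\big|(w\cdot\nabla_{v_1})(w'\cdot\nabla_{v_2})\beta\big|
=\big|\psi''(\xi_1+\xi_2-\xi_3)\big[\Xi'(v_1)w,\,\Xi'(v_2)w'\big]\big|\lessapprox1/R .
\]
Set $v_3=v_1$. Since $\psi''(\xi_2)\Xi'(v_2)$ is the identity, we obtain
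\begin{equation}\label{dual}
|\Xi'(v)w\cdot w'|\lessapprox1/R\qquad(v\in V,\ w,w'\in V-v_0).
\end{equation}

Let $\xi=\Xi(v_0+w)\in S$. Integrating \eqref{dual} along the segment from $v_0$ to $v_0+w$ gives two bounds:
\begin{align}
|(\xi-\xi_0)\cdot w'|&\lessapprox1/R\qquad\text{for all }w'\in V-v_0,\label{inbox}\\
|\psi(\xi)-\psi(\xi_0)-v_0\cdot(\xi-\xi_0)|&=\Big|\int_0^1s\,\Xi'(v_0+sw)w\cdot w\,ds\Big|\lessapprox1/R .\label{affine}
\end{align}
Let $\lambda_i$ be the half-lengths of $V$. By \eqref{inbox}, $S$ lies in the box $P$ with center $\xi_0$, the axes of $V$, and half-lengths $\min(K^C/(R\lambda_i),r_1)$. Hence
\[
m\lessapprox|S|\le|P|\lessapprox R^{-n}|V|^{-1}\lessapprox m ,
\]
and in particular $R_P\lessapprox R$.

By \eqref{affine} and \eqref{approx}, $\phi$ is within $K^C/R$ of an affine function on $S$, and $S$ has relative measure $\gtrapprox1$ in $P$. So \eqref{remez} shows that $P$ is $K^C$-flat. Lemma \ref{lem:enlarge} with $\Lambda=1$ provides a flat box that contains $P$ and has volume $\lessapprox m$. \qed

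\section{Proofs of Propositions \ref{prop:sep} and \ref{prop:merge}}

\subsection{Proof of Proposition \ref{prop:sep}}
Let $g$ be as in \eqref{rescale}, so that $|g|\le\chi_\square$. By \eqref{uniform} and the Stein--Tomas theorem,
\[
\|\nabla\E_{\phi_P}g\|_\infty+\|\E_{\phi_P}g\|_{2\gamma}\lesssim1 .
\]
Hence $\{|\E_{\phi_P}g|>M^{-2}\}$ is covered by $M^C$ unit cubes. By \eqref{rescale}, the set $\{|\E f|>m/M\}$ is covered by $M^C$ translates of $T_P$. The same holds for $f'$ and $T_{P'}$.

Put $T=T_P\cap T_{P'}$. The intersection of a translate of $T_P$ with a translate of $T_{P'}$ lies in a translate of $2T$. So it suffices to show that $|T|\le M^C\Lambda^{-1}m^{-\gamma}$.

By symmetry we may assume that there is $z\in T_P\setminus\Lambda T_{P'}$. The sets $T+3jz/\Lambda$, for integers $0\le j\le\Lambda/3$, are disjoint and lie in $2T_P$. Thus $|T|\lesssim\Lambda^{-1}|T_P|\le M^C\Lambda^{-1}m^{-\gamma}$. \qed

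\subsection{Proof of Proposition \ref{prop:merge}}
Let $Q$ be given by Lemma \ref{lem:enlarge} with dilation parameter $C_1\Lambda^2$, where $C_1$ is a large constant. Then $|Q|\le\Lambda^C|P|$. Comparing coordinates along the common axes of $P$ and $Q$, we see that
\begin{equation}\label{small}
|A_P^{-1}y|\lesssim\Lambda^2\ \text{ and }\ |y|\lesssim r_0\quad\Longrightarrow\quad|A_Q^{-1}y|\lesssim C_1^{-1}+r_0/r_1 .
\end{equation}
The right side can be made as small as we wish.

Let $P'$ be flat and $\Lambda$-comparable with $P$. The sections of the two slabs at $t=0$ give $\|A_P^{-1}A_{P'}\|\lesssim\Lambda$, and their lengths give $R_P\le\Lambda R_{P'}$. The point $(-R_{P'}v_{P'},R_{P'})$ lies in $T_{P'}\subset\Lambda T_P$. Therefore
\[
|R_PA_P^T(v_{P'}-v_P)|\lesssim\Lambda^2 .
\]
Put $y=\phi''(\xi_P)^{-1}(v_{P'}-v_P)$, so that $|y|\lesssim r_0$. By \eqref{uniform}, the matrix $\phi_P''(0)=R_PA_P^T\phi''(\xi_P)A_P$ has a bounded inverse. Hence $|A_P^{-1}y|\lesssim\Lambda^2$, and $|A_Q^{-1}y|$ is small by \eqref{small}.

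The equation $\nabla\phi(\xi_P+A_Q\eta)=v_{P'}$ is equivalent to
\[
\nabla\phi_Q(\eta)=\phi_Q''(0)A_Q^{-1}y .
\]
By \eqref{uniform} and the inverse function theorem, it has a solution with $|\eta|\le1/2$. Since $\nabla\phi$ is injective on $B_1$, we conclude that $\xi_{P'}=\xi_P+A_Q\eta$.

Finally, let $\xi\in P'\cap B$. Then $|A_P^{-1}(\xi-\xi_{P'})|\lesssim\Lambda$ and $|\xi-\xi_{P'}|\le2r_0$. By \eqref{small} we have $|A_Q^{-1}(\xi-\xi_{P'})|\le1/2$, and so $\xi\in Q$. \qed

\section{Proof of Proposition \ref{prop:off}}\label{sec:off}
\noindent We first show that $\mathbf H$ is automatically uniform. Fix a nondegenerate quadratic form $\mathsf q$ of signature $\sigma$.

\begin{lem}\label{lem:glue}
Fix $p$ and $q$, and suppose that \eqref{rest} holds for every smooth nondegenerate phase of signature $\sigma$. Then there are $k$ and $C$ such that $\|\E_\psi g\|_q\le C\|g\|_p$ for all $g$ supported in $B(0,1)$ and all smooth $\psi$ with $\|\psi-\mathsf q\|_{C^k(B(0,2))}\le2^{-k^2}$.
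\end{lem}

\begin{proof}
Suppose not. Then for each $k$ there is $\psi_k$ with $\|\psi_k-\mathsf q\|_{C^k}\le2^{-k^2}$ whose best constant $L_k$ is as large as we please. Put $\rho_k=2^{-k-3}$ and $\xi_k=2^{-k}e_1$. Let $\chi$ be smooth, supported in $B(0,2)$, and equal to $1$ on $B(0,1)$. Define
\[
\psi(\xi)=\mathsf q(\xi)+\sum_{k\ge k_1}\rho_k^2\,\big(\chi(\psi_k-\mathsf q)\big)\Big(\frac{\xi-\xi_k}{\rho_k}\Big).
\]
The summands have disjoint supports. For $k\ge j$, the $k$th summand has $C^j$ norm at most $C_j\rho_k^{-j}2^{-k^2}$. So $\psi$ is smooth, and for large $k_1$ it is nondegenerate of signature $\sigma$.

On $B(\xi_k,\rho_k)$, the function $\psi$ is a parabolic rescaling of $\psi_k$ plus an affine function. Its best constant is therefore at least $\rho_k^{C}L_k$ for every $k\ge k_1$. This is a contradiction if $L_k$ grows fast enough.
\end{proof}

Define $\tilde p$ by $q/\tilde p=q-\gamma-\varepsilon$. Then $q>\gamma\tilde p'$, so Lemma \ref{lem:glue} applies to $(\tilde p,q)$.

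Let $Q$ be flat and $\eta_0\in\square$. By \eqref{uniform} there is a linear map $L$, bounded together with its inverse, such that $\frac12\phi_Q''(\eta_0)[L\eta,L\eta]=\pm\mathsf q(\eta)$. Modulo affine functions, $\pm\rho^{-2}\phi_Q(\eta_0+\rho L\eta)$ differs from $\mathsf q(\eta)$ by $O(\rho)$ in $C^k(B(0,2))$. Fix $\rho$ small and cover $\square$ by $O(1)$ of the ellipsoids $\eta_0+\rho LB(0,1)$. The lemma gives
\[
\|\E_{\phi_Q}g\|_q\le C_{q,\varepsilon}\|g\|_{\tilde p}
\]
for all $g$ supported in $\square$, uniformly in $Q$. By \eqref{rescale},
\[
\|\E f\|_q^q\le C_{q,\varepsilon}|Q|^{q-\gamma}\big(|\Omega|/|Q|\big)^{q-\gamma-\varepsilon},
\]
which is the desired estimate. \qed

\begin{rem}
If $\phi$ is a quadratic form, then so is $\phi_Q$, and Lemma \ref{lem:glue} is not needed. Thus for a hyperbolic paraboloid in any dimension, the estimates off the line for that surface alone imply those on it.
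\end{rem}

\begin{rem}\label{rem:rough}
Let $n=2$, and suppose that an endline estimate holds for \emph{every} smooth phase with $\det\phi''<0$. Let $h$ be any smooth function of one variable. By Lemma \ref{lem:glue}, the estimate holds for $\xi_1\xi_2+\delta h(\xi_1)$ with an absolute constant once $\delta$ is small. The substitution $\xi_2\mapsto\delta\xi_2$ leaves an endline estimate unchanged. So the estimate holds for $\xi_1\xi_2+h(\xi_1)$ on $[-\frac12,\frac12]\times\R$, with a constant independent of $h$. By approximation it then holds for every measurable $h$. Removing tameness from Corollary \ref{cor:3d} would therefore require a restriction theorem for these rough ruled surfaces in the range $q>22/7$, which we do not prove.
\end{rem}

\end{document}
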